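\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\RS}{\mathcal S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Inn}{\operatorname{Inn}}

\title{Homomorphisms between Artin groups of type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the endomorphisms of the Artin groups $A[D_4]$ and $A[D_5]$. With the theorem of Castel and Paris for $n\ge6$, this settles every rank. The case $n=5$ is part of a more general result: for $n\ge5$ and $m<2n$ we classify all homomorphisms from $A[D_n]$ to $A[D_m]$, from $A[D_n]$ to $A[A_{m-1}]$, and from $A[A_{n-1}]$ to $A[D_m]$. New homomorphisms appear when $n=4$ and when $m=2n$. We also describe the endomorphisms of $A[D_n]/Z(A[D_n])$ for all $n\ge4$ and deduce that this group is co-Hopfian.

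\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36. Secondary: 20E08, 57K20.

\smallskip\noindent
{\bf Keywords\ \ } Artin groups of type $D$, braid groups, endomorphisms, actions on trees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \emph{Coxeter graph} $\Gamma$ on a finite set $S$ assigns a number $m_{s,t}\in\{2,3,\dots,\infty\}$ to each pair of distinct elements of $S$. The pair is drawn as an edge when $m_{s,t}\ge3$, and an edge without label means $m_{s,t}=3$. The \emph{Artin group} $A[\Gamma]$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ between words of length $m_{s,t}$ for each finite $m_{s,t}$. Two families concern us. The graph $A_{n-1}$ is a path on $n-1$ vertices, and its Artin group is the braid group on $n$ strands. The graph $D_n$, $n\ge4$, is obtained from this path by joining a new vertex to the second one.

Homomorphisms between braid groups have been studied in depth. Dyer--Grossman \cite{DG} found the automorphisms, and the endomorphisms are known by work of Castel \cite{Cas}, Chen--Kordek--Margalit \cite{CKM} and Orevkov \cite{Or}. For $n\ge5$, the homomorphisms $A[A_{n-1}]\to A[A_{m-1}]$ were classified by Lin \cite{Lin} when $m<n$ and by Chen--Kordek--Margalit \cite{CKM} when $m\le2n$. Recently De Pool--Huxford--Minahan--Schillewaert \cite{DHMS} classified the irreducible ones for every $m$. Paris--Soroko \cite{PS1,PS2} have described the endomorphisms in types $\tilde A_n$ and $B_n$, apart from small ranks.

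In type $D$, Castel--Paris \cite{CP} classified the endomorphisms of $A[D_n]$ for $n\ge6$, together with the homomorphisms between $A[D_n]$ and $A[A_{n-1}]$. The automorphism groups in the two remaining ranks were computed by Soroko \cite{So2} for $n=4$ and by Paris--Soroko \cite{PS3} for $n=5$. The endomorphisms in these ranks were left open. As explained in \cite[Remark 5]{PS3}, the method of \cite{CP} would require for $n=5$ a genus two version of Castel's theorem on homomorphisms from braid groups to mapping class groups.

We extend the classification of Castel--Paris in two directions. First, we classify the homomorphisms $A[D_n]\to A[D_m]$ for all $n\ge5$ and $m<2n$ (Theorem \ref{thm:DD}), and likewise those between types $A$ and $D$ (Theorems \ref{thm:DA} and \ref{thm:AD}). The case $m=n=5$ gives the endomorphisms of $A[D_5]$. Second, we classify the endomorphisms of $A[D_4]$ (Theorem \ref{thm:D4}). Here there are three more families, built from square roots and cube roots of central elements of parabolic subgroups. The injective endomorphisms of $A[D_n]$ and the endomorphisms of its central quotient follow, for every $n\ge4$ (Corollaries \ref{cor:inj} and \ref{cor:quot}).

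We keep the plan of \cite{CP}, which is to understand a homomorphism on a braid subgroup first and then to locate the image of the last generator. The tools are different. Following Allcock \cite{All} and Crisp--Paris \cite{CrP}, we view $A[D_m]$ as a subgroup of index two in $K_m\rtimes A[A_{m-1}]$, where $K_m$ is a free product of $m$ groups of order two. A parity count in $K_m$ and an action on a tree take the place of Castel's theorem, and a computation with reduced words takes the place of the analysis of curves in \cite{CP}. For $n=4$ we also use Soroko's identification of the central quotient with a mapping class group \cite{So1}. There we borrow from \cite{CKM} the idea of arguing on the Nielsen--Thurston type of the image of the center.

Section \ref{sec2} contains the statements and Section \ref{sec3} the preliminaries. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} prove the three theorems for $n\ge5$. Section \ref{sec7} treats $A[D_4]$, and Section \ref{sec8} the central quotients.

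\section{Definitions and statements}\label{sec2}

We write $\BB_n=A[A_{n-1}]$, with standard generators $s_1,\dots,s_{n-1}$, and $\BB_n'$ for its commutator subgroup. For $n\ge3$ the center of $\BB_n$ is generated by $\theta_n=(s_1\cdots s_{n-1})^n$. Since we compare different ranks, we number the generators of $A[D_n]$ from the fork, unlike \cite{CP}. They are $t_0,t_1,\dots,t_{n-1}$, and the edges of $D_n$ are $\{t_0,t_2\}$ and $\{t_i,t_{i+1}\}$ for $1\le i\le n-2$. For $n\le m$ we regard $\BB_n$ as a subgroup of $\BB_m$. In all these groups $\deg$ is the homomorphism to $\Z$ taking each standard generator to $1$.

Let $\Delta$ be the Garside element of $A[D_n]$, which has degree $n(n-1)$. Put $\kappa=1$ for $n$ even and $\kappa=2$ for $n$ odd. Then $Z(A[D_n])=\langle\Delta^\kappa\rangle$ by Brieskorn--Saito \cite{BS}.

We write $\ad_g(x)=gxg^{-1}$, and call $\varphi$ and $\ad_g\circ\varphi$ \emph{conjugate}. A homomorphism is \emph{cyclic} if its image is cyclic. Two commuting elements which satisfy the braid relation are equal. It follows that a homomorphism from $\BB_n$ or $A[D_n]$ to a group $H$ is cyclic as soon as it identifies two adjacent generators, and that it is cyclic as soon as its image in $H/Z(H)$ is abelian.

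Define $\pi:A[D_n]\to\BB_n$ and $\iota:\BB_n\to A[D_n]$ by
\[
\pi(t_0)=s_1\,,\qquad \pi(t_i)=s_i\,,\qquad \iota(s_i)=t_i\qquad(1\le i\le n-1)\,.
\]
Let $\zeta$ be the automorphism of $A[D_n]$ which exchanges $t_0$ and $t_1$ and fixes the other generators, and let $\chi$ be the one which inverts every generator.

\begin{thm}\label{thm:DA}
Let $n\ge5$ and $m<2n$, and let $\varphi:A[D_n]\to\BB_m$ be a non-cyclic homomorphism. Then $m\ge n$, and $\varphi$ is conjugate to $t_i\mapsto\pi(t_i)^\varepsilon g$, where $\varepsilon=\pm1$ and $g\in\BB_m$ centralizes $\BB_n$.
\end{thm}

\begin{thm}\label{thm:AD}
Let $n\ge5$ and $4\le m<2n$, and let $\varphi:\BB_n\to A[D_m]$ be a non-cyclic homomorphism. Then $m\ge n$, and $\varphi$ is conjugate to $s_i\mapsto\psi(t_ih)$, where $\psi\in\langle\zeta,\chi\rangle$ and $h\in A[D_m]$ commutes with $t_1,\dots,t_{n-1}$.
\end{thm}

\begin{thm}\label{thm:DD}
Let $n\ge5$ and $4\le m<2n$, and let $\varphi:A[D_n]\to A[D_m]$ be a non-cyclic homomorphism. Then $m\ge n$, and there are $\psi\in\langle\zeta,\chi\rangle$ and $h\in A[D_m]$ such that $\varphi$ is conjugate to one of the following.
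\begin{itemize}
\item[(1)] $t_i\mapsto\psi\big((\iota\circ\pi)(t_i)\,h\big)$, where $h$ commutes with $t_1,\dots,t_{n-1}$.
\item[(2)] $t_i\mapsto\psi(t_ih)$, where $h$ commutes with $t_0,t_1,\dots,t_{n-1}$.
\end{itemize}
\end{thm}

Conversely, all these formulas define homomorphisms. Castel--Paris \cite{CP} proved Theorem \ref{thm:DA} for $m=n\ge5$, and Theorems \ref{thm:AD} and \ref{thm:DD} for $m=n\ge6$.

\begin{rem}
Theorem \ref{thm:DD} fails for $m=2n$. Consider the homomorphism $t_0\mapsto t_0t_{n+1}$, $t_i\mapsto t_it_{n+i}$ ($1\le i\le n-1$). Its composite with $\pi$ sends $t_1t_3^{-1}$ to a braid whose permutation moves eight points. For the maps in the theorem this permutation moves four points.
\end{rem}

When $m=n$ the element $h$ can be made explicit. For $n\ge4$ and $p,q\in\Z$ define, as in \cite{CP}, homomorphisms $\beta_{p,q}:\BB_n\to A[D_n]$ and $\gamma_p:A[D_n]\to A[D_n]$ by
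\[
\beta_{p,q}(s_i)=t_i\,\iota(\theta_n)^p\Delta^{\kappa q}\,,\qquad\gamma_p(t_i)=t_i\Delta^{\kappa p}\,.
\]
The centralizer of $\iota(\BB_n)$ in $A[D_n]$ is generated by $\iota(\theta_n)$ and $\Delta^\kappa$ (see Lemma \ref{lem:cent}). So Theorem \ref{thm:DD} contains the following, which is new for $n=5$.

\begin{corl}\label{cor:end}
Let $n\ge5$. Every non-cyclic endomorphism of $A[D_n]$ is conjugate to $\psi\circ\beta_{p,q}\circ\pi$ or to $\psi\circ\gamma_p$, for some $\psi\in\langle\zeta,\chi\rangle$ and $p,q\in\Z$.
\end{corl}

Now let $n=4$. Let $\Sym$ be the group of the six automorphisms of $A[D_4]$ which fix $t_2$ and permute $t_0,t_1,t_3$. Let $\rho:A[D_4]\to\BB_3$ send $t_0,t_1,t_3$ to $s_1$ and $t_2$ to $s_2$. We need three subgroups and two elements of each:
\[
\begin{array}{lll}
H_2=\langle t_1,t_2\rangle\simeq\BB_3\,,&a_2=t_1t_2t_1\,,&b_2=t_1t_2\,,\\
H_3=\langle t_1,t_2,t_3\rangle\simeq\BB_4\,,\quad&a_3=(t_1t_2t_3)^2\,,&b_3=t_1^2t_2t_3\,,\\
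H_4=A[D_4]\,,&a_4=t_0t_2t_1t_2t_3t_2\,,\quad&b_4=t_0t_1t_3t_2\,.
\end{array}
\]
In each row $a_k^2=b_k^3$, and this element, denoted $z_k$, generates $Z(H_k)$. This is classical for $k=2,3$. For $k=4$ we have $\Delta=b_4^3$ by \cite{BS}. As $\Delta$ is central, any word for it can be permuted cyclically, so
\[
\Delta=t_3(t_0t_2t_0)\,t_1(t_3t_2t_3)\,t_0(t_1t_2t_1)=(t_3t_2t_0t_2t_1t_2)^2=a_4^2\,.
\]
Recall that $\BB_3=\langle a,b\mid a^2=b^3\rangle$, where $a=s_1s_2s_1$ and $b=s_1s_2$. Given $k\in\{2,3,4\}$, $\varepsilon=\pm1$, $g\in H_k$, and $h\in A[D_4]$ centralizing $H_k$, we therefore have a homomorphism
\[
\eta_{k,\varepsilon,g,h}:\BB_3\to A[D_4]\,,\qquad a\mapsto a_k^\varepsilon h^3\,,\qquad b\mapsto gb_k^\varepsilon g^{-1}h^2\,.
\]
Finally, put $\Omega_4=\Sym\times\langle\chi\rangle$, and $\Omega_n=\langle\zeta,\chi\rangle$ for $n\ge5$.

\begin{thm}\label{thm:D4}
Every non-cyclic endomorphism of $A[D_4]$ is conjugate to one of the following, where $\psi\in\Omega_4$, $\tau\in\Sym$ and $p,q\in\Z$.
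\begin{itemize}
\item[(1)] $\psi\circ\beta_{p,q}\circ\pi\circ\tau$.
\item[(2)] $\psi\circ\gamma_p$.
\item[(3)] $\tau\circ\eta_{k,\varepsilon,g,h}\circ\rho$, with $k,\varepsilon,g,h$ as above.
\end{itemize}
\end{thm}

\begin{corl}\label{cor:inj}
Let $n\ge4$. For an endomorphism $\varphi$ of $A[D_n]$ the following are equivalent.
\begin{itemize}
\item[(a)] $\varphi$ is injective.
\item[(b)] $\varphi(t_0),\dots,\varphi(t_{n-1})$ are pairwise distinct.
\item[(c)] $\varphi$ is conjugate to $\psi\circ\gamma_p$ for some $\psi\in\Omega_n$ and $p\in\Z$.
\end{itemize}
\end{corl}

\begin{proof}
Clearly (a) implies (b). By Corollary \ref{cor:end} and Theorem \ref{thm:D4}, an endomorphism which is not as in (c) identifies two generators, so (b) implies (c). The map $\gamma_p$ multiplies degrees by $1+\kappa pn(n-1)\neq0$ and is the identity on $\Ker(\deg)$, so (c) implies (a).
\end{proof}

The same degree count shows that $\gamma_p$ is onto only for $p=0$. Thus the automorphism group is $\Inn(A[D_n])\,\Omega_n$, in agreement with \cite{So2,PS3,CP}.

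Set $A_Z[D_n]=A[D_n]/Z(A[D_n])$. The next result is in \cite{CP} for $n\ge6$. For $n=4$ its last assertion also follows from Behrstock--Margalit \cite{BM} and Soroko \cite{So1}.

\begin{corl}\label{cor:quot}
Let $n\ge4$ and let $\varphi_Z$ be a non-cyclic endomorphism of $A_Z[D_n]$. Either $\varphi_Z$ is conjugate to an automorphism induced by an element of $\Omega_n$, or $n=4$ and $\varphi_Z$ factors through the map $A_Z[D_4]\to\BB_3/Z(\BB_3)\simeq\Z/2\Z*\Z/3\Z$ induced by $\rho$. In particular $A_Z[D_n]$ is co-Hopfian, that is, its injective endomorphisms are onto.
\end{corl}

\section{Braid groups and free products}\label{sec3}

We use the following known results on braid groups.

\begin{thm}\label{thm:known}
\leavevmode
\begin{itemize}
\item[(1)] {\rm(Lin \cite{Lin}, Chen--Kordek--Margalit \cite[Corollary 1.2]{CKM})} Let $n\ge5$ and $m<2n$, and let $\varphi:\BB_n\to\BB_m$ be non-cyclic. Then $m\ge n$, and $\varphi$ is conjugate to $s_i\mapsto s_i^\varepsilon g$, where $\varepsilon=\pm1$ and $g$ centralizes $\BB_n$.
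\item[(2)] {\rm(Chen--Kordek--Margalit \cite{CKM}, Orevkov \cite{Or})} An endomorphism $\varphi$ of $\BB_4$ with $\varphi(s_1)\ne\varphi(s_3)$ is conjugate to $s_i\mapsto s_i^\varepsilon\theta_4^p$, where $\varepsilon=\pm1$ and $p\in\Z$.
\item[(3)] {\rm(Gorin--Lin \cite{GL})} For $n\ge5$ the group $\BB_n'$ is perfect.
\item[(4)] {\rm(Fenn--Rolfsen--Zhu \cite{FRZ})} For $3\le n<m$ the centralizer of $\BB_n$ in $\BB_m$ is generated by $\theta_n$, $\theta_{n+1}$ and $s_{n+1},\dots,s_{m-1}$.
\end{itemize}
\end{thm}

The hypothesis $m<2n$ enters our proofs only through Part (1). For $m=n$ that part is also proved in \cite{Or}.

Let $K_m=\langle x_1,\dots,x_m\mid x_1^2=\dots=x_m^2=1\rangle$. We identify each element with its \emph{reduced word}, in which consecutive letters are distinct, and call it \emph{even} or \emph{odd} according to its length. The even elements form a free group $F_m$ with basis $y_i=x_ix_{i+1}$, $1\le i\le m-1$. In particular $K_m$ has no nontrivial perfect subgroup. Put $\delta_n=x_1\cdots x_n$.

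Two standard facts on free products will be needed (see \cite[Section 4.1]{MKS}). Conjugate cyclically reduced words are cyclic permutations of each other. An element of infinite order in $K_m$ has infinite cyclic centralizer. So for $n\ge2$ and $r\ne0$ the centralizer of $\delta_n^r$ is $\langle\delta_n\rangle$. This applies to $y_1=\delta_2$.

Artin's action on the free group induces an action of $\BB_m$ on $K_m$:
\[
s_i(x_i)=x_ix_{i+1}x_i\,,\qquad s_i(x_{i+1})=x_i\,,\qquad s_i(x_j)=x_j\quad(j\ne i,i+1)\,.
\]
Set $G_m=K_m\rtimes\BB_m$, so that $gug^{-1}=g(u)$ for $g\in\BB_m$ and $u\in K_m$. For $n\le m$ we have $G_n\subset G_m$, and $\BB_n$ fixes $\delta_n$. The following description of $A[D_m]$ comes from Perron--Vannier \cite{PV}, Allcock \cite{All} and Crisp--Paris \cite{CrP}. We check it in our conventions.

\begin{prop}\label{prop:model}
Let $m\ge4$. The assignment $t_0\mapsto x_1s_1x_1=y_1^{-1}s_1$, $t_i\mapsto s_i$ $(i\ge1)$ defines an isomorphism from $A[D_m]$ onto $F_m\rtimes\BB_m$.
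\end{prop}

\begin{proof}
The relations hold because $x_1$ commutes with $s_2,\dots,s_{m-1}$ and $y_1$ commutes with $s_1$. The resulting map is compatible with the projections onto $\BB_m$. The image of $\Ker(\pi)$ lies in $F_m$, contains $y_1$ and is invariant under $\BB_m$. Since $(s_{i+1}s_i)(y_{i+1})=y_i$, it equals $F_m$. By \cite[Proposition 2.3]{CrP}, $\Ker(\pi)$ is free of rank $m-1$, and a surjection between free groups of the same finite rank is an isomorphism.
\end{proof}

From now on $A[D_m]=F_m\rtimes\BB_m$. Thus $t_i=s_i$ for $i\ge1$, and $\pi$ extends to the projection $\pi:G_m\to\BB_m$. The automorphism $\zeta$ is the restriction of $\ad_{x_1}$. Hence \emph{conjugation by any element of $G_m$ restricts to an element of $\Inn(A[D_m])\,\langle\zeta\rangle$}, and we may conjugate freely in $G_m$ when proving our theorems.

Let $\sigma=x_1s_1s_2\cdots s_{n-1}\in G_n$. The formulas for the action give
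\begin{equation}\label{eq:shift}
\sigma x_j\sigma^{-1}=x_{j+1}\qquad(1\le j\le n,\text{ indices modulo }n)\,.
\end{equation}
It follows that $\theta_n=(x_1\sigma)^n=\delta_n\sigma^n$. The element
\[
\omega_n=\sigma^n=\delta_n^{-1}\theta_n
\]
commutes with $K_n$ by the first expression and with $\BB_n$ by the second, so it is central in $G_n$. This gives a short proof of the following known fact (see \cite{CP}).

\begin{lem}\label{lem:cent}
Let $n\ge4$. The centralizer of $\BB_n$ in $A[D_n]$ is $\langle\theta_n\rangle\,Z(A[D_n])$, and $\BB_n\cap Z(A[D_n])=\{1\}$.
\end{lem}

\begin{proof}
If $h\in A[D_n]$ centralizes $\BB_n$, then $h=u\theta_n^p$ with $u\in K_n$ fixed by $\BB_n$. Since $\theta_n$ acts on $K_n$ as $\ad_{\delta_n}$, the element $u$ commutes with $\delta_n$ and is a power of it. So $h=\theta_n^r\omega_n^{r'}$, and $\omega_n^{r'}$ is a central element of $A[D_n]$. An element of $\BB_n\cap Z(A[D_n])$ is a power $\theta_n^r$ such that $\delta_n^r$ commutes with $y_1$, which forces $r=0$.
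\end{proof}

An \emph{$i$-block} of a reduced word is a maximal nonempty subword in the letters $x_i,x_{i+1}$. The next two lemmas are in the spirit of the study of fixed elements in \cite{DG} and \cite[Section 4]{CrP}.

\begin{lem}\label{lem:block}
Let $u\in K_m$.
\begin{itemize}
\item[(1)] We have $s_i(u)=u$ if and only if all $i$-blocks of $u$ are even.
\item[(2)] If $|i-j|\ge2$ and $u$ commutes with $s_j^{-1}s_i$, then $u$ commutes with $s_i$.
\item[(3)] Suppose $s_i(u)\ne u$, and write $u=u'pu''$ where $p$ is the last odd $i$-block. Then
\[
u\,s_i(u)^{-1}=u'\cdot x_{i+1}x_i\cdot s_i(u')^{-1}\,.
\]
There is no cancellation in this product, and the middle factor is an $i$-block. In particular the letter $x_{i+1}$ occurs in $u\,s_i(u)^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
The subgroup $P_i=\langle x_i,x_{i+1}\rangle$ is infinite dihedral. The automorphism $s_i$ fixes its even elements, which are the powers of $y_i$, and sends each odd element $p$ to $y_ip$. So the reduced word of $s_i(u)$ is obtained from that of $u$ by replacing each odd $i$-block $p$ by the reduced word of $y_ip$. This proves (1).

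For (2), write $K_m$ as the free product of $P_i$, $P_j$ and the group generated by the other letters. Both $s_i$ and $s_j$ preserve the three factors, and $s_j$ is the identity on $P_i$. So $s_i(u)=s_j(u)$ implies that $s_i$ fixes each $i$-block of $u$.

In (3) we have $s_i(u)=s_i(u')\,y_ip\,u''$, which gives the formula. The words $u'$ and $s_i(u')$ are either empty or end with a letter other than $x_i,x_{i+1}$, which gives the rest.
\end{proof}

\begin{lem}\label{lem:class}
Let $n\ge3$ and $u\in K_n$. If $\BB_n$ preserves the conjugacy class of $u$ in $K_n$, then $u$ is conjugate in $K_n$ to a power of $\delta_n$.
\end{lem}

\begin{proof}
Assume that $u$ is nontrivial and cyclically reduced. By \eqref{eq:shift} the cyclic word of $u$ is invariant under the shift $x_j\mapsto x_{j+1}$. So all letters occur in it, and we can assume that $u$ ends with $x_3$. Then $s_1(u)$ is also cyclically reduced and ends with $x_3$. Being a cyclic permutation of $u$, it has the same $1$-blocks as $u$, with the same multiplicities. Each odd $1$-block equals $y_1^kx_2$ for a unique $k\in\Z$, and $s_1$ increases $k$ by one. Comparing the sums of these exponents, we see that $u$ has no odd $1$-block.

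Thus, in the cyclic word, each $x_1$ is next to an $x_2$ and each $x_2$ is next to an $x_1$. By shift invariance each $x_j$ is next to both $x_{j-1}$ and $x_{j+1}$, indices modulo $n$. These two letters are distinct because $n\ge3$. Hence the cyclic word is that of a power of $\delta_n$.
\end{proof}

\section{Homomorphisms from $A[D_n]$ to $A[A_{m-1}]$}\label{sec4}

We allow $n=4$ in the following lemma, for use in Section \ref{sec7}.

\begin{lem}\label{lem:DA}
Let $4\le n\le m$. Let $\varphi:A[D_n]\to\BB_m$ satisfy $\varphi(t_i)=s_ig$ for $1\le i\le n-1$, where $g$ centralizes $\BB_n$. Then either $\varphi(t_0)=\varphi(t_1)$, or $n=4$ and $\varphi(t_0)=\varphi(t_3)$.
\end{lem}

\begin{proof}
View $\BB_m$ as the mapping class group of a disk with punctures $1,\dots,m$, and consider circles up to isotopy. We use standard properties of twists from Farb--Margalit \cite[Chapters 3 and 9]{FM}. Each conjugate of $s_1$ is the half-twist determined by a circle $c$ around two punctures, and its square is the Dehn twist $T_c$. Let $c_i$ be the circle of $s_i$.

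The element $\varphi(t_0)$ commutes with $\varphi(t_1^2t_3^{-2})=T_{c_1}T_{c_3}^{-1}$. A multitwist determines its circles and their exponents, so $\varphi(t_0)$ fixes $c_1$ and commutes with $s_1$. It commutes with $s_1g$ too, hence with $g$. So $t_i\mapsto\varphi(t_i)g^{-1}$ is a homomorphism, and we can assume $g=1$.

Now $\varphi(t_0)$ is conjugate to $\varphi(t_2)=s_2$, so it is the half-twist of a circle $c$. It commutes with $s_1$ and $s_3$, so $c$ is disjoint from $c_1$ and $c_3$. Its transposition satisfies the braid relation with $(2\ 3)$, so $c$ surrounds the puncture $2$ or the puncture $3$. Two disjoint circles, each around two punctures, are isotopic if they surround a common puncture. Hence $\varphi(t_0)\in\{s_1,s_3\}$. If $n\ge5$, then $\varphi(t_0)$ commutes with $s_4$, which excludes $s_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DA}]
Since $\varphi$ is not cyclic, neither is $\varphi\circ\iota$. By Theorem \ref{thm:known}\,(1) we have $m\ge n$. Moreover, after conjugating and possibly composing with the automorphism $s_i\mapsto s_i^{-1}$ of $\BB_m$, we are in the situation of Lemma \ref{lem:DA}. Hence $\varphi(t_0)=\varphi(t_1)$.
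\end{proof}

\section{Homomorphisms from $A[A_{n-1}]$ to $A[D_m]$}\label{sec5}

We begin with the sections of $\pi:G_n\to\BB_n$. The point is that the image of $\theta_n$ cannot be central, for a reason of parity.

\begin{lem}\label{lem:section}
Let $n\ge3$, and let $\varphi:\BB_n\to G_n$ be a homomorphism with $\varphi(s_i)=c_is_i$, $c_i\in K_n$. Assume that $n$ is odd or that $c_1$ is even. Then, after conjugation by an element of $K_n$, there is $q\in\Z$ such that $\varphi(s_i)=s_i\delta_n^q$ for all $i$.
\end{lem}

\begin{proof}
Parity extends to a homomorphism $G_n\to\Z/2\Z$ which is trivial on $\BB_n$. The $\varphi(s_i)$ are conjugate, so the $c_i$ all have the same parity. Under either hypothesis, then, $\varphi(s_1\cdots s_{n-1})=c\,s_1\cdots s_{n-1}$ with $c$ even. This element is $e\sigma$, where $e=cx_1$ has odd length $l$. Hence
\[
\varphi(\theta_n)=(e\sigma)^n=u\,\omega_n\,,\qquad u=e\,(\sigma e\sigma^{-1})\cdots(\sigma^{n-1}e\sigma^{1-n})\in K_n\,.
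\]
By \eqref{eq:shift} each letter occurs exactly $l$ times in this expression of $u$. Since $l$ is odd, $u\ne1$.

As $\theta_n$ is central in $\BB_n$ and $\omega_n$ is central in $G_n$, the element $u$ commutes with every $c_is_i$. So $\BB_n$ preserves its conjugacy class. By Lemma \ref{lem:class} we may conjugate $\varphi$ by an element of $K_n$ so that $u=\delta_n^r$, with $r\ne0$. Now $s_i$ commutes with $u$, hence so does $c_i$, and $c_i=\delta_n^{q_i}$. The braid relations give $q_i=q_{i+1}$.
\end{proof}

For $3\le n\le m$ put $L=\langle\delta_n,x_{n+1},\dots,x_m\rangle$. This group is the free product of $\langle\delta_n\rangle$ and $\langle x_{n+1},\dots,x_m\rangle$, and it is centralized by $\BB_n$. We have
\begin{equation}\label{eq:amalgam}
K_m=K_n*_{\langle\delta_n\rangle}L\,.
\end{equation}

\begin{lem}\label{lem:lift}
If $g\in\BB_m$ centralizes $\BB_n$, then there is $\tilde g\in\pi^{-1}(g)\subset G_m$ which centralizes $G_n$ and normalizes $L$.
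\end{lem}

\begin{proof}
It suffices to treat generators of the centralizer of $\BB_n$. These are $\theta_n$ if $m=n$, and are given by Theorem \ref{thm:known}\,(4) if $m>n$. For $s_j$ with $j>n$ take $s_j$ itself. For $\theta_n$ take $\omega_n$, which acts on $L$ as conjugation by $\delta_n^{-1}$. For $\theta_{n+1}$ take $\omega_{n+1}$. It centralizes $G_{n+1}$, and it conjugates each $x_j$ with $j>n+1$ by $(\delta_nx_{n+1})^{-1}$.
\end{proof}

The next lemma is a standard consequence of the results of Serre \cite[Section I.6]{Se}. See Culler--Vogtmann \cite{CV} for arguments of this kind.

\begin{lem}\label{lem:tree}
Let $n\ge5$. If $\BB_n$ acts on a tree without inversion, then $\BB_n$ fixes a vertex or $\BB_n'$ fixes an edge.
\end{lem}

\begin{proof}
The $s_i$ are conjugate, so they are all hyperbolic or all elliptic. Suppose they are hyperbolic. Commuting hyperbolic elements have the same axis, and the commutation graph of $s_1,\dots,s_{n-1}$ is connected because $n\ge5$. So $\BB_n$ acts by translations on a line, and $\BB_n'$ fixes this line pointwise.

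Suppose they are elliptic. If $s_i$ and $s_j$ had no common fixed vertex, then $s_is_j$ would be hyperbolic. Both generators commute with $(s_is_j)^3$, so they would preserve its oriented axis. Being elliptic, they would fix this axis pointwise, a contradiction. So the fixed subtrees of the $s_i$ meet pairwise, and therefore have a common vertex.
\end{proof}

\begin{prop}\label{prop:lift}
Let $5\le n\le m$. Let $\varphi:\BB_n\to G_m$ satisfy $(\pi\circ\varphi)(s_i)=s_ig$ for all $i$, where $g$ centralizes $\BB_n$. Then, after conjugation by an element of $K_m$, we have $\varphi(s_i)=s_ih$ for all $i$, where $h\in G_m$ centralizes $\BB_n$.
\end{prop}

\begin{proof}
Take $\tilde g$ from Lemma \ref{lem:lift} and define $\lambda:\BB_n\to G_m$ by $\lambda(s_i)=s_i\tilde g$. For $f\in\BB_n$ we have $\varphi(f)=c(f)\lambda(f)$ with $c(f)\in K_m$. The Bass--Serre tree of \eqref{eq:amalgam} has vertices $uK_n$ and $uL$, and edges $u\langle\delta_n\rangle$, for $u\in K_m$. Since $\lambda(\BB_n)$ normalizes each $V\in\{K_n,L,\langle\delta_n\rangle\}$, the formula
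\[
f\cdot uV=\varphi(f)\,u\,\lambda(f)^{-1}\,V
\]
defines an action of $\BB_n$ on this tree, which preserves the two types of vertices. An element $f$ fixes the vertex $V$ exactly when $c(f)\in V$. Replacing $\varphi$ by $\ad_{u^{-1}}\circ\varphi$ turns a fixed vertex $uV$ into $V$. Every edge has an end of the form $uL$. So Lemma \ref{lem:tree} leaves two cases.

\smallskip
{\it Case 1: $\BB_n'$ fixes the vertex $L$.}
For $f\in\BB_n'$ the element $\lambda(f)=f$ centralizes $L$, so $c:\BB_n'\to L$ is a homomorphism. It is trivial because $\BB_n'$ is perfect. Thus $\varphi$ is the identity on $\BB_n'$. Put $h=s_1^{-1}\varphi(s_1)$. Then $\varphi(s_i)=\varphi(s_is_1^{-1})\varphi(s_1)=s_ih$. For $f\in\BB_n'$ we have $\varphi(s_1)f\varphi(s_1)^{-1}=s_1fs_1^{-1}$, so $h$ centralizes $\BB_n'$. Hence $hg^{-1}\in K_m$ commutes with all the $s_j^{-1}s_i$. As $n\ge5$, for each $i$ there is $j$ with $|i-j|\ge2$. By Lemma \ref{lem:block}\,(2), $hg^{-1}$ centralizes $\BB_n$, and so does $h$.

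\smallskip
{\it Case 2: $\BB_n$ fixes the vertex $K_n$.}
Then $\varphi(s_i)=c_is_i\tilde g$ with $c_i\in K_n$. Since $\tilde g$ centralizes $G_n$, the formula $\varphi_0(s_i)=c_is_i$ defines a homomorphism $\BB_n\to G_n$. If Lemma \ref{lem:section} applies to $\varphi_0$, we conclude with $h=\delta_n^q\tilde g$. In particular the proposition is proved for all odd $n$.

Let $n\ge6$ be even. We must show that $c_1$ is even. Apply the proposition, for the pair $(n-1,n)$, to the restriction of $\varphi_0$ to $\BB_{n-1}$. After conjugation in $K_n$ we get $c_1=\dots=c_{n-2}$, and this element centralizes $\BB_{n-1}$. Since $n-1\ge5$, both $s_{n-1}$ and $\varphi_0(s_{n-1})$ commute with $\varphi_0(s_3^{-1}s_1)=s_3^{-1}s_1$. Hence so does $c_{n-1}$, which then commutes with $s_1$ by Lemma \ref{lem:block}\,(2). So $\varphi_0(s_{n-1})$ commutes with $s_1$ and with $\varphi_0(s_1)=c_1s_1$, and therefore with $c_1$. Thus $c_1$ centralizes the image of $\varphi_0$, and $\BB_n$ preserves its conjugacy class. By Lemma \ref{lem:class} it is conjugate to a power of $\delta_n$, which is even.
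\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AD}]
If $\pi\circ\varphi$ were cyclic, then $\varphi(\BB_n')$ would be a perfect subgroup of $F_m$, hence trivial, and $\varphi$ would be cyclic. So Theorem \ref{thm:known}\,(1) applies to $\pi\circ\varphi$, and $m\ge n$. After conjugating $\varphi$ by an element of $\BB_m$ and possibly composing with $\chi$, we have $(\pi\circ\varphi)(s_i)=s_ig$ with $g$ centralizing $\BB_n$. By Proposition \ref{prop:lift}, after composing with an element of $\Inn(A[D_m])\,\langle\zeta\rangle$, we have $\varphi(s_i)=t_ih$ with $h$ centralizing $\BB_n$. Finally, $h=t_1^{-1}\varphi(s_1)$ lies in $A[D_m]$.
\end{proof}

\section{Homomorphisms from $A[D_n]$ to $A[D_m]$}\label{sec6}

It remains to find the image of $t_0$. Again we allow $n=4$.

\begin{lem}\label{lem:ext}
Let $4\le n\le m$. Let $\varphi:A[D_n]\to A[D_m]$ satisfy $\varphi(t_i)=t_ih$ for $1\le i\le n-1$, where $h$ centralizes $\BB_n$. Assume that $v=\varphi(t_0t_1^{-1})$ is a nontrivial element of $\Ker(\pi)$. Then there is $\ell\in K_m$ such that $h'=\ell^{-1}h\ell$ commutes with $t_0,\dots,t_{n-1}$ and
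\[
\ell^{-1}\varphi(t_i)\,\ell=t_ih'\qquad(0\le i\le n-1)\,.
\]
\end{lem}

\begin{proof}
The element $v$ commutes with $s_1h$ and $s_3h$, hence with $s_3^{-1}s_1$. By Lemma \ref{lem:block}\,(2) it commutes with $s_1$, and therefore with $h$. So $h$ centralizes the image of $\varphi$. Replacing $\varphi$ by $t_i\mapsto\varphi(t_i)h^{-1}$, we can assume $h=1$.

Now $\varphi(t_0)=vs_1$. Put $y=y_1$ and $w=s_2(v)$. The commutation relations and the relation $vs_1\,s_2\,vs_1=s_2\,vs_1\,s_2$ give
\[
s_j(v)=v\quad(1\le j\le n-1,\ j\ne2)\,,\qquad v=w\,s_1(w)^{-1}\,.
\]
Since $v\ne1$, we can write $w=\ell pw''$, where $p$ is the last odd $1$-block. By Lemma \ref{lem:block}\,(3), $v=\ell\,y^{-1}s_1(\ell)^{-1}$, and the $1$-blocks of $\ell$ are $1$-blocks of $v$. They are even because $s_1(v)=v$. Hence
\begin{equation}\label{eq:ell}
s_1(\ell)=\ell\,,\qquad v=\ell y^{-1}\ell^{-1}\,.
\end{equation}

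Consider $q=\ell^{-1}w\ell=p\,(w''\ell)$. Since $s_1$ fixes $w''\ell$, the reduced word of $q$ begins with an odd $1$-block and its other $1$-blocks are even. By \eqref{eq:ell}, $q$ is conjugate to
\[
r=s_2(y^{-1})=x_2x_3x_2x_1\,.
\]
So $q$ has infinite order and is not just an odd $1$-block. If $q$ ends with a $1$-block, call this block $y^k$, and otherwise put $k=0$. The reduced word of $y^kqy^{-k}$ begins with $x_1$ or $x_2$ and ends with neither. It is therefore cyclically reduced, and it must be the cyclic permutation $x_2x_1x_2x_3=y^{-1}ry$ of $r$. Replace $\ell$ by $\ell y^{-k-1}$. Then \eqref{eq:ell} still holds, and $w=\ell r\ell^{-1}$.

We now have
\[
s_j(v)=\ell\,s_j(y^{-1})\,\ell^{-1}\qquad(2\le j\le n-1)\,.
\]
For $j=2$ this was just arranged, and for $j\ge3$ it holds because $s_j$ fixes $v$ and $y$. Fix such a $j$ and put $u=s_j^{-1}(\ell^{-1})$. Applying $s_j^{-1}$ gives $\ell y^{-1}\ell^{-1}=u^{-1}y^{-1}u$. So $u\ell=u\,s_j(u)^{-1}$ commutes with $y$. It is then a power of $y$, and does not contain the letter $x_{j+1}$. By Lemma \ref{lem:block}\,(3), $s_j$ fixes $u$, and hence $\ell$.

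Thus $\ell$ centralizes $\BB_n$, and $\varphi(t_0)=\ell y^{-1}s_1\ell^{-1}=\ell t_0\ell^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DD}]
The homomorphism $\varphi\circ\iota$ is not cyclic. By Theorem \ref{thm:AD} we have $m\ge n$, and we can assume that $\varphi(t_i)=t_ih$ for $1\le i\le n-1$, where $h$ centralizes $\BB_n$. Lemma \ref{lem:DA}, applied to $\pi\circ\varphi$, shows that $v=\varphi(t_0t_1^{-1})$ lies in $\Ker(\pi)$. If $v=1$ we are in case (1). Otherwise Lemma \ref{lem:ext} gives case (2), since $\ad_\ell$ restricts to an element of $\Inn(A[D_m])\,\langle\zeta\rangle$.
\end{proof}

\section{Endomorphisms of $A[D_4]$}\label{sec7}

Let $\Sigma$ be a torus with three punctures, and let $\PM$ be its pure mapping class group. Choose disjoint circles $d_0,d_1,d_3$ which cut $\Sigma$ into three once-punctured annuli, and a circle $d_2$ which crosses each of them once. By Soroko \cite{So1,So2}, the assignment $t_i\mapsto T_{d_i}$ defines a surjection
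\[
\xi:A[D_4]\to\PM\qquad\text{with}\qquad\Ker(\xi)=Z(A[D_4])\,.
\]

We denote by $\RS(f)$ the canonical reduction system of a mapping class $f$ (see Birman--Lubotzky--McCarthy \cite{BLM}). It is a possibly empty set of isotopy classes of disjoint essential circles, invariant under the centralizer of $f$. On each complementary component that it preserves, $f$ induces a class which is of finite order or pseudo-Anosov.

The torsion of the groups $H_k/Z(H_k)$ is known (see \cite{So2}). We recall what we need.

\begin{lem}\label{lem:torsion}
Let $k\in\{2,3,4\}$. A torsion element of $H_k/Z(H_k)$ has order at most $4$, and at most $3$ if $k=4$. The elements of order $2$ are conjugate to the class of $a_k$, and those of order $3$ to the class of $b_k$ or $b_k^{-1}$.
\end{lem}

\begin{proof}
By the theorem of Ker\'ekj\'art\'o and Eilenberg (see \cite{GM}), a torsion element of $\BB_n/Z(\BB_n)$ is conjugate to a power of the class of $s_1\cdots s_{n-1}$ or of $s_1^2s_2\cdots s_{n-1}$. These classes have orders $n$ and $n-1$. This settles $k=2,3$.

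A nontrivial torsion element of $\PM$ is realized by a rotation of a flat torus fixing the three punctures (see \cite[Chapter 7]{FM}). The rotations of orders $2,3,4,6$ have respectively $4,3,2,1$ fixed points, so the order is $2$ or $3$. For each of these two orders, the group generated by the rotation is unique up to an orientation-preserving homeomorphism of the torus. Moreover, the orientation-preserving affine maps which normalize it induce all permutations of its fixed points. So $\PM$ has a single conjugacy class of subgroups of each of these orders. Finally, $\xi(a_4)$ and $\xi(b_4)$ have orders $2$ and $3$, since $a_4^2=b_4^3$ generates the center.
\end{proof}

For $k=2,3$ the next lemma is close to the descriptions of homomorphisms from $\BB_3$ in Orevkov \cite{Or} and Huxford--Schillewaert \cite{HS}.

\begin{lem}\label{lem:B3}
Let $\varphi:\BB_3\to H_k$ be non-cyclic, and assume that $\varphi(\theta_3)$ has finite order modulo $Z(H_k)$. Then $\varphi$ is conjugate in $H_k$ to some $\eta_{k,\varepsilon,g,h}$ with $h\in Z(H_k)$. In particular $\varphi(\theta_3)\in Z(H_k)$.
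\end{lem}

\begin{proof}
The classes $\bar a,\bar b$ of $\varphi(a),\varphi(b)$ modulo $Z(H_k)$ have finite order and do not commute. So $\bar b$ is not a power of $\bar b^3=\bar a^2$. By Lemma \ref{lem:torsion}, $\bar b$ has order $3$, and then $\bar a$ has order $2$. By the same lemma, after conjugation,
\[
\varphi(a)=a_k^\varepsilon z_k^i\,,\qquad\varphi(b)=gb_k^\varepsilon g^{-1}z_k^j\,.
\]
The relation $a^2=b^3$ gives $2i=3j$. Take $h=z_k^{i/3}$.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $r\in\{3,4\}$ and let $\varphi:\BB_r\to A[D_4]$ be non-cyclic. After conjugating $\varphi$ and composing it with an element of $\Sym$, we can write
\[
\varphi(s_i)=\varphi_0(s_i)\,h\qquad(1\le i\le r-1)\,,
\]
where, for some $k\in\{2,3,4\}$, the map $\varphi_0:\BB_r\to H_k$ is a homomorphism, $h$ centralizes $H_k$, and $\varphi_0(\theta_r)$ has finite order modulo $Z(H_k)$.
\end{prop}

\begin{proof}
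We start with a remark. Since $\deg(z_k)\ne0$, the commutator subgroup of $H_k/Z(H_k)$ is isomorphic to that of $H_k$, so it is torsion-free. A pseudo-Anosov class generates a subgroup of finite index in its centralizer (a theorem of McCarthy, see \cite{Iv}). By Schur's theorem this centralizer has finite commutator subgroup. Hence, when $H_k/Z(H_k)$ is the pure mapping class group of a punctured surface, its pseudo-Anosov elements have abelian centralizers.

Put $U=(\xi\circ\varphi)(\BB_r)$ and $f=(\xi\circ\varphi)(\theta_r)$. The group $U$ is not abelian. It centralizes $f$, so it preserves $\RS(f)$.

\smallskip
{\it Case 1: $\RS(f)$ is empty.}
By the remark $f$ is not pseudo-Anosov, so it has finite order. Take $k=4$ and $h=1$.

\smallskip
{\it Case 2: $\RS(f)$ contains a non-separating circle $c$.}
We show that this is impossible. The non-separating circles of $\RS(f)$ are parallel in the closed torus and cut it into annuli, each containing a puncture. Orient them so that they are homologous in the closed torus, and let $U_0\subset U$ be the stabilizer of their homology class. It has index at most two. An element of $U_0$ fixes the punctures, so it preserves each annulus. It then preserves each oriented circle, since a circle is determined by the annulus on its left.

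Cutting along $c$ gives a homomorphism from $U_0$ to the pure mapping class group of a sphere with five punctures, with kernel contained in $\langle T_c\rangle$ (see \cite[Section 3.6]{FM}). The target is a direct factor of the pure braid group on four strands (see \cite[Section 9.3]{FM}). That group is bi-orderable by Rolfsen--Zhu \cite{RZ}, so roots in it are unique. Hence two cube roots $u,u'\in U_0$ of $f$ satisfy $u'=uT_c^j$. As $T_c$ commutes with $u$ and has infinite order, $j=0$.

Let $e=s_1s_2$ if $r=3$, and $e=s_1^2s_2s_3$ if $r=4$. Every conjugate of $e$ has cube $\theta_r$. It also has even degree, so its image lies in $U_0$. Thus all conjugates of $e$ have the same image, and this image is central in $U$. But $es_{r-2}e^{-1}=s_{r-1}$. So $\xi\circ\varphi$ identifies two adjacent generators and $U$ is cyclic, a contradiction.

\smallskip
In the remaining cases each circle of $\RS(f)$ bounds a disk containing two or three punctures. There is at most one circle of each kind, so each is invariant under $U$.

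\smallskip
{\it Case 3: a circle $c\in\RS(f)$ bounds a disk with three punctures.}
All such circles lie in one $\PM$-orbit. So we can assume that $c$ is the boundary of a regular neighborhood of $d_1\cup d_2$. The stabilizer of $c$ is generated by two commuting subgroups. One is the mapping class group $\xi(H_2)$ of this neighborhood. The other is the pure braid group of the disk, which is $\Phi\times\langle T_c\rangle$ with $\Phi$ free of rank two. Since $T_c\in\xi(H_2)$ and $\Phi$ has trivial center, the stabilizer is $\xi(H_2)\times\Phi$.

Two elements of $A[D_4]$ commute if their images under $\xi$ do, because a central element of degree zero is trivial. With Lemma \ref{lem:cent}, this shows that the preimage of the stabilizer is $H_2\times\xi^{-1}(\Phi)$. The image of a homomorphism $\BB_r\to\Phi$ is a free group with cyclic abelianization, so it is cyclic. Hence the component of $\varphi$ in $\xi^{-1}(\Phi)$ is cyclic, and $\varphi(s_i)=\varphi_0(s_i)h$ with $\varphi_0:\BB_r\to H_2$ non-cyclic and $h\in\xi^{-1}(\Phi)$. Nontrivial elements of $H_2/Z(H_2)\simeq\Z/2\Z*\Z/3\Z$ have cyclic centralizers, so $\varphi_0(\theta_r)\in Z(H_2)$. Take $k=2$.

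\smallskip
{\it Case 4: $\RS(f)=\{c\}$, and $c$ bounds a disk with two punctures.}
The $\PM$-orbit of $c$ is determined by the third puncture. This puncture lies in the annulus bounded by two of the circles $d_0,d_1,d_3$. The three possibilities are symmetric under $\Sym$, so assume these are $d_1$ and $d_3$. After conjugation, $c$ is the essential boundary component of a regular neighborhood of $d_1\cup d_2\cup d_3$. The other boundary component surrounds the third puncture.

The stabilizer of $c$ is the mapping class group of the once-punctured one-holed torus bounded by $c$. It is generated by $T_{d_1},T_{d_2},T_{d_3}$ (see \cite{So1}), so it equals $\xi(H_3)$. By Lemma \ref{lem:cent} its preimage is $H_3\times Z(A[D_4])$. Hence $\varphi(s_i)=\varphi_0(s_i)h$ with $\varphi_0:\BB_r\to H_3$ non-cyclic and $h$ central. The chain relation gives $\xi(z_3)=T_c$. So $H_3/Z(H_3)$ is the pure mapping class group of the twice-punctured torus which is a component of $\Sigma\setminus c$. Since $\RS(f)=\{c\}$, the class of $\varphi_0(\theta_r)$ in this group is of finite order or pseudo-Anosov. The remark excludes the second possibility. Take $k=3$.
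\end{proof}

\begin{lem}\label{lem:B4}
Let $\varphi:\BB_4\to A[D_4]$ satisfy $\varphi(s_1)\ne\varphi(s_3)$. Then $\varphi$ is conjugate to $\psi\circ\beta_{p,q}$ for some $\psi\in\Omega_4$ and $p,q\in\Z$.
\end{lem}

\begin{proof}
Take $k$, $\varphi_0$ and $h$ from Proposition \ref{prop:reduce}. Then $\varphi_0(s_1)\ne\varphi_0(s_3)$. Let $\alpha=s_1s_2s_3$, so that $\alpha^4=\theta_4$ and $\alpha^6s_1\alpha^{-6}=s_3$. If $k=4$, then $\varphi_0(\alpha)$ has order at most $3$ modulo the center by Lemma \ref{lem:torsion}. So $\varphi_0(\alpha^6)$ is central and $\varphi_0(s_1)=\varphi_0(s_3)$, a contradiction.

Hence $\varphi_0$ takes values in $H_3\simeq\BB_4$. By Theorem \ref{thm:known}\,(2) it is conjugate in $H_3$ to $s_i\mapsto t_i^\varepsilon z_3^j$. Its image contains the commutator subgroup of $H_3$, which is not contained in $H_2$. So $k=3$ and $h$ centralizes $H_3$. Composing with $\chi$ if $\varepsilon=-1$, we conclude by Lemma \ref{lem:cent}.
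\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D4}]
Let $\varphi$ be a non-cyclic endomorphism of $A[D_4]$. Suppose first that $\varphi(t_0)=\varphi(t_1)=\varphi(t_3)$. Then $\varphi=\varphi'\circ\rho$ with $\varphi':\BB_3\to A[D_4]$ non-cyclic. Apply Proposition \ref{prop:reduce} to $\varphi'$. Up to conjugation and $\Sym$, we get $\varphi'(a)=\varphi_0(a)h^3$ and $\varphi'(b)=\varphi_0(b)h^2$. By Lemma \ref{lem:B3}, $\varphi_0$ is conjugate in $H_k$ to $\eta_{k,\varepsilon,g,h_0}$ with $h_0\in Z(H_k)$. So $\varphi'$ is conjugate to $\eta_{k,\varepsilon,g,h_0h}$, and we are in case (3).

Otherwise, after precomposing with an element of $\Sym$, we have $\varphi(t_1)\ne\varphi(t_3)$. By Lemma \ref{lem:B4} we can assume that $\varphi(t_i)=t_ih$ for $i=1,2,3$, where $h$ centralizes $H_3$. By Lemma \ref{lem:DA}, $(\pi\circ\varphi)(t_0)$ equals $(\pi\circ\varphi)(t_1)$ or $(\pi\circ\varphi)(t_3)$. In the second situation, precompose $\varphi$ with the element of $\Sym$ exchanging $t_1$ and $t_3$, and conjugate it by the Garside element of $H_3$. This preserves the equalities $\varphi(t_i)=t_ih$ and leads to the first situation.

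So we can assume that $v=\varphi(t_0t_1^{-1})\in\Ker(\pi)$. If $v=1$, then $\varphi=\beta_{p,q}\circ\pi$, and the original map is as in (1). If $v\ne1$, then $\varphi=\ad_\ell\circ\gamma_p$ with $\ell\in K_4$, by Lemma \ref{lem:ext}. The elements of $\Sym$ fix $\Delta$, so they commute with $\gamma_p$, and the original map is as in (2).
\end{proof}

\section{Endomorphisms of $A[D_n]/Z(A[D_n])$}\label{sec8}

\begin{proof}[Proof of Corollary \ref{cor:quot}]
We argue as in \cite[Section 7]{CP}. By \cite[Proposition 2.7]{CP}, for every $n\ge4$, the map $\varphi_Z$ is induced by an endomorphism $\varphi$ of $A[D_n]$ which sends the center into the center. This $\varphi$ is not cyclic, so Corollary \ref{cor:end} or Theorem \ref{thm:D4} applies.

The element $\pi(\Delta^\kappa)$ is central in $\BB_n$ and has degree $\kappa n(n-1)$, so it equals $\theta_n^\kappa$. Modulo the center, its image under $\beta_{p,q}$ is $\theta_n^{\kappa(1+pn(n-1))}$, which is not central by Lemma \ref{lem:cent}. This rules out the endomorphisms involving $\beta_{p,q}\circ\pi$.

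The map $\gamma_p$ induces the identity of $A_Z[D_n]$. So if $\varphi$ is conjugate to $\psi\circ\gamma_p$, then $\varphi_Z$ is conjugate to the automorphism induced by $\psi$.

There remains the case where $n=4$ and $\varphi=\varphi'\circ\rho$. The element $\rho(\Delta)$ is central of degree $12$, so it equals $\theta_3^2$. Hence $\varphi'(\theta_3)^2$ is central in $A[D_4]$. By Lemma \ref{lem:B3} with $k=4$, $\varphi'(\theta_3)$ is central. So $\varphi_Z$ factors through $\BB_3/Z(\BB_3)$.

Finally, an endomorphism of $A_Z[D_n]$ which is cyclic or of this last kind kills the class of $t_0t_1^{-1}$. This class is nontrivial, so every injective endomorphism is an automorphism.
\end{proof}

\end{document}
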